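# Noiseless Quantum Reservoir Computing on Neutral Atom Chains in Almost Linear Classical Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Vitali et al. found that a neutral atom Quantum Reservoir Computing (QRC) pipeline for credit card default prediction competes with a deep neural network when the reservoir is emulated without noise, but loses performance on hardware. Statevector emulation, however, has a cost exponential in the number of atoms. We prove that the noiseless performance can be obtained at any register length with almost optimal cost. Consider $n$ atoms in a strip of fixed width, with the full van der Waals interaction and piecewise linear pulses of duration $T$. For every $\delta>0$, a deterministic classical algorithm computes the reservoir state to error $\varepsilon$ in $e^{C_\delta T}n(n/\varepsilon)^\delta$ operations. Its bond dimension is subpolynomial, whereas the best earlier guarantee we know for long-range chains uses $e^{O(T)}n^5/\varepsilon^4$. Regularized linear classifiers trained on its output reproduce the noiseless predictions outside any prescribed margin. The results are theoretical, and no experiments are reported.

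## 1 Introduction

Quantum Reservoir Computing avoids variational training. A fixed quantum evolution maps each sample to a list of expectation values, and only a classical readout is fitted. This suits analog neutral atom simulators, whose Hamiltonian for $n$ atoms is, with $\hbar=1$,

$$
H(t)=\sum_{i=1}^n\Big[\frac{\Omega(t)}2\big(e^{i\phi(t)}|0_i\rangle\langle1_i|+\text{h.c.}\big)-\Delta_i(t)\hat n_i\Big]+\sum_{i<j}\frac{C_6}{r_{ij}^6}\hat n_i\hat n_j . \tag{1}
$$

Here $\hat n_i=|1_i\rangle\langle1_i|$. A sample is encoded in the detunings $\Delta_i$ or in the distances $r_{ij}$. The features are $\langle Z_i\rangle$ and $\langle Z_iZ_j\rangle$ at a few timesteps.

Vitali et al. [1] applied this scheme to credit card default prediction with chains of 12 and 13 atoms. With noiseless features, simple classifiers reached F1-scores comparable to those of a Deep Neural Network (DNN). With features measured on the *Aquila* processor, the scores were lower. Their study leaves a trade-off: the more accurate pipeline relies on an exponentially expensive emulation, and the scalable one is noisy.

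In this paper, we remove that trade-off for chains and strips. For pulses of fixed duration, or of duration $o(\log n)$, we compute the noiseless state in $n^{1+o(1)}\varepsilon^{-o(1)}$ operations. The whole feature vector then costs only a subpolynomial factor more than writing it down.

Two ingredients make this possible. First, the Schmidt coefficients of any interval of atoms decay faster than every power, even if arbitrary contractions are applied to the other atoms during the evolution. Second, a truncation rule whose threshold grows with the size of the interval prevents distant truncation errors from inflating the bond dimension.

Section 2 reviews earlier work, and Section 3 describes the model and the algorithm. Section 4 gives the guarantees for emulation and classification, and Section 5 concludes. The Appendix proves the supporting lemmas.

## 2 Related works

QRC was proposed by Fujii and Nakajima [2]. Kornjača et al. [3] introduced the encodings used in [1] and ran them on up to 108 atoms. De Lorenzis et al. [4] studied the relation between entanglement and classical simulability in related learning models. Lo Monaco et al. [5] analyzed the bias that finite shots cause in a trained readout.

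For finite-range chains, Osborne [6] proved that short evolutions can be simulated efficiently. Kuwahara, Alhambra and Anshu [7] obtained subpolynomial bond dimension and quasi-linear time. These results do not cover (1). Cutting the interaction at range $R$ gives the error bound $O(nTR^{-5})$, which requires $R$ to be a power of $n/\varepsilon$.

For long-range chains, Achutha et al. [8] gave a quasi-polynomial algorithm. The closest work to ours is by Kim et al. [9], who assume only that the couplings are bounded by $r^{-\alpha}$ with $\alpha>2$. They bound the growth of the Rényi entropies of order at least $1/2$, and show that no general rate bound holds below that order. They deduce that an approximation of bond dimension $e^{O(T)}(n/\varepsilon)^2$ exists, and that one of bond dimension $e^{O(T)}n^5/\varepsilon^4$ can be computed. We use the exact form of the power law to control every positive Rényi order. Proposition 4 shows that subpolynomial bond dimension is impossible under their weaker assumption. A concurrent preprint [10] also treats long-range dynamics, and we have not compared its bounds with ours.

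Several of our tools are borrowed:

- Expansions of the boundary interaction are used to bound Schmidt ranks in [6, 7, 9].
- Our expansion of the couplings is a multipole expansion [11].
- The complex-time estimate is a standard commutator count [12].
- The linear dependence of product-formula errors on $n$ is the commutator scaling of [13].
- Soft thresholding of tree tensors, and its use to compare computed ranks with best-approximation ranks, are due to Bachmayr and Schneider [14]. Bachmayr and coauthors applied it to Schrödinger equations [15, 16].

What we add is the Schmidt bound that is uniform over outside operations (Lemma 2), the graded thresholds, and the comparison argument that combines them.

## 3 Methodology and Algorithm design

We keep the preprocessing and the readout of [1] and replace the reservoir layer by three operations.

- **Representation:** the state is stored as a tensor network on a balanced binary tree.
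- **Propagation:** a high-order approximation of one time step is applied.
- **Graded thresholding:** the Schmidt coefficients at each edge are reduced by an amount that grows with the number of atoms below that edge.

### 3.1 Reservoir model

Fix $\alpha>2$ and a width $w\ge1$. The $n\ge2$ atoms sit at points $z_i\in\mathbb C$ with $0\le\operatorname{Im}z_i\le w$ and $|z_i-z_j|\ge1$ for $i\ne j$. They are labelled in order of real part. The Hamiltonian is

$$
H(t)=F(t)+V,\qquad F(t)=\sum_iF_i(t),\qquad V=\sum_{i<j}V_{ij}\hat n_i\hat n_j,\qquad V_{ij}=\frac{V_0}{|z_i-z_j|^{\alpha}},
$$

where $F_i(t)$ is a Hermitian operator on atom $i$. The pulse lasts at most $T\ge1$ and has at most $T$ pieces, on each of which every $F_i$ is affine in $t$. The unit of time is chosen so that

$$
|V_0|\le1,\qquad \sum_{j\ne i}|V_{ij}|\le1,\qquad \|F_i(t)\|\le1,\qquad\|F_i'(t)\|\le1 .
$$

For bounded pulse amplitudes and slopes, this choice does not depend on $n$. The initial state is any product state. We write $U(t,s)$ for the propagator and $\psi$ for the final state.

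With $\alpha=6$ and a piecewise constant phase, the model includes both encodings of [1] under the hardware spacing constraint, together with the pulse ramps. It also includes column, serpentine and replicated layouts of fixed width. Each timestep is treated as a separate pulse.

We count arithmetic operations and evaluations of elementary functions. QR and singular value decompositions are charged their usual cubic cost. Constants may depend on $\alpha$, $w$ and the indicated parameters, but never on $n$, $T$, the accuracy or the sample.

### 3.2 Representation and propagation

Split $\{1,\dots,n\}$ recursively into halves. The nodes of the resulting tree are intervals $I$, and its depth is $d=\lceil\log_2n\rceil$. A tree network [17] has one tensor per node, one bond per edge and physical indices at the leaves. Bond dimensions add under sums and multiply under products.

**Lemma 1 (time step).** *Fix an even $k\ge2$. There are $c_k,C_k>0$ with the following property. Let $0<\eta\le1/2$ and $\Lambda=\log_2(n/\eta)$. Let $[t,t+\tau]$ lie in one piece of the pulse, with $\tau\le c_k(\eta/n)^{1/k}$. In $n\Lambda^{C_k}$ operations one can construct a tree operator $W$ of bond dimension at most $\Lambda^{C_k}$ such that*

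$$
\|W\|\le1,\qquad\|W-U(t+\tau,t)\|\le\eta .
$$

The proof is in Appendix A.4. Dividing every piece into steps of this size gives

$$
N\le b_kT(n/\eta)^{1/k} \tag{2}
$$

steps in total, where $b_k=1+1/c_k$.

### 3.3 Graded soft thresholding

Let $\sigma_s^I(\varphi)$, $s=1,2,\dots$, be the Schmidt coefficients of a vector $\varphi$ across $I|I^c$, in decreasing order. Set $p=1/k$ and

$$
\theta_I=(\eta|I|)^{2/(2-p)},\qquad\text{so that}\qquad\theta_I^{1-p/2}=\eta|I|. \tag{3}
$$

The map $\Theta_I$ keeps the Schmidt vectors and replaces each $\sigma_s^I$ by $\max(\sigma_s^I-\theta_I,0)$. It has three properties. Here and below, a contraction is a linear operator of norm at most one.

- **(P1)** $\|\Theta_I\varphi-\Theta_I\chi\|\le\|\varphi-\chi\|$. Indeed, $\Theta_I$ is the proximal map of $\theta_I$ times the trace norm, and proximal maps are non-expansive [14].
- **(P2)** $\|\Theta_I\chi-\chi\|^2=\sum_s\min(\sigma^I_s(\chi),\theta_I)^2\le\theta_I^{2-p}\sum_s\sigma_s^I(\chi)^p$.
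- **(P3)** For each $\varphi$ there are contractions $K$ on $I$ and $K'$ on $I^c$ with $\Theta_I\varphi=K\varphi=K'\varphi$. Each multiplies the $s$-th Schmidt vector on its side by $\max(1-\theta_I/\sigma_s^I,0)$.

**Algorithm.** Start from the initial state. For each of the $N$ steps, apply $W$, and then apply $\Theta_I$ once for every non-root node $I$, in depth-first order. Normalize only at the end.

To implement a sweep, orthogonalize the network and move its orthogonality centre around the tree. When the centre first crosses the edge above $I$, a singular value decomposition gives the $\sigma_s^I$. Threshold them and discard the zeros. Later moves do not enlarge this bond. At bond dimension $B$, a sweep costs $O(nB^4)$.

## 4 Results

### 4.1 Emulation results

**Theorem 1.** *For every $\delta>0$ there is $C_\delta$ with the following property. For every reservoir of Section 3.1 and every $0<\varepsilon<1$, the algorithm, with suitable $k$ and $\eta$, returns a unit vector $\tilde\psi$ with $\|\tilde\psi-\psi\|\le\varepsilon$. Its bond dimension and operation count satisfy*

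$$
D\le e^{C_\delta T}(n/\varepsilon)^{\delta},\qquad \mathrm{cost}\le e^{C_\delta T}\,n\,(n/\varepsilon)^{\delta}.
$$

Table 1 compares this with earlier bounds.

*Table 1: Bond dimension sufficient for error $\varepsilon$ in long-range chains.*

| Result | Couplings | Bond dimension | Algorithm |
|---|---|---|---|
| Achutha et al. [8] | bounded by $r^{-\alpha}$ | quasi-polynomial | yes |
| Kim et al. [9] | bounded by $r^{-\alpha}$ | $e^{O(T)}(n/\varepsilon)^2$ | no |
| Kim et al. [9] | bounded by $r^{-\alpha}$ | $e^{O(T)}n^5/\varepsilon^4$ | yes |
| Theorem 1 | power law, as in (1) | $e^{O(T)}(n/\varepsilon)^\delta$, any $\delta>0$ | yes |

Call a vector **$I$-admissible** if it is obtained by running the exact evolution from the initial state up to some time within the pulse, interrupted by finitely many arbitrary contractions on $I^c$. If $J\subseteq I$, every $I$-admissible vector is also $J$-admissible.

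**Lemma 2 (Schmidt spectrum).** *For every $0<p\le1$ there is $C_p>0$ such that, for every interval $I$ and every $I$-admissible $\chi$,*

$$
\sum_s\sigma_s^I(\chi)^p\le M:=e^{C_pT}.
$$

The proof is in Appendix A.3. With no interruptions, the lemma shows that every Rényi entropy of positive order is $O(T)$, uniformly in $n$.

**Proof of Theorem 1.** Let $\varphi$ denote the current iterate. Since $\|W\|\le1$ and (P3) holds, we always have $\|\varphi\|\le1$.

*Step 1: a comparison vector for each node.* Fix a node $I$, possibly the root. We define a vector $\chi$ that follows the run of the algorithm and is used only in the analysis. Initially $\chi=\varphi$. There are three kinds of operation.

(a) *The algorithm applies $W$.* Apply the exact step to $\chi$. By Lemma 1, $\|\varphi-\chi\|$ grows by at most $\eta$.

(b) *The algorithm applies $\Theta_J$, where $J$ is not strictly contained in $I$.* Then either $J\subseteq I^c$ or $J^c\subseteq I^c$. By (P3), $\Theta_J\varphi=K\varphi$ for a contraction $K$ on $I^c$. Replace $\chi$ by $K\chi$. The distance does not grow.

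(c) *The algorithm applies $\Theta_J$ with $J\subsetneq I$.* Leave $\chi$ unchanged.

By construction, $\chi$ is always $I$-admissible. The contractions in (b) depend on the iterates, which is harmless because Lemma 2 holds for all choices. In case (c), $\chi$ is also $J$-admissible, so (P1), (P2), Lemma 2 and (3) give

$$
\|\Theta_J\varphi-\chi\|\le\|\Theta_J\varphi-\Theta_J\chi\|+\|\Theta_J\chi-\chi\|\le\|\varphi-\chi\|+\sqrt M\,\eta|J| .
$$

Nodes of equal depth are disjoint, so $\sum_{J\subsetneq I}|J|\le d|I|$. Throughout the run, therefore,

$$
\|\varphi-\chi\|\le N(d+1)\sqrt M\,\eta|I|=N(d+1)\sqrt M\,\theta_I^{1-p/2}. \tag{4}
$$

*Step 2: accuracy.* If $I$ is the root, case (b) never occurs, and the final $\chi$ equals $\psi$. Using (2), $k\ge2$ and $d+1\le n$, the final error is at most $b_kT\sqrt M\,n^{5/2}\eta^{1/2}$. Choose

$$
\eta=\frac{\varepsilon^2}{4b_k^2T^2Mn^5}. \tag{5}
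$$

The error is then at most $\varepsilon/2$, and normalization at most doubles it.

*Step 3: bond dimension.* Consider a non-root node $I$ just before $\Theta_I$ is applied. Its new bond dimension is the number of indices $s$ with $\sigma_s^I(\varphi)>\theta_I$. Each such index satisfies

$$
\sigma_s^I(\chi)>\theta_I/2\qquad\text{or}\qquad|\sigma_s^I(\varphi)-\sigma_s^I(\chi)|>\theta_I/2 .
$$

By Lemma 2, the first inequality holds for at most $2M\theta_I^{-p}$ indices. Mirsky's inequality [18] states that $\sum_s|\sigma_s^I(\varphi)-\sigma_s^I(\chi)|^2\le\|\varphi-\chi\|^2$. By (4), the second inequality therefore holds for at most $4N^2(d+1)^2M\theta_I^{-p}$ indices. Since $\theta_I\ge\eta^2$, after every sweep all bonds have dimension at most

$$
D=6MN^2(d+1)^2\eta^{-2p}\le 6Mb_k^2T^2(d+1)^2(n/\eta)^{4/k}.
$$

*Step 4: cost.* Applying $W$ multiplies the bond dimension by at most $\Lambda^{C_k}$. The total cost is thus

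$$
O\big(Nn(D\Lambda^{C_k})^4\big)\le e^{CT}n\,\Lambda^{C}(n/\eta)^{17/k},
$$

where $C$ depends on $k$. We have $\Lambda^C=O_k((n/\eta)^{1/k})$, and (5) gives $n/\eta\le e^{C'T}(n/\varepsilon)^6$. The cost is therefore at most $e^{C''T}n(n/\varepsilon)^{108/k}$, and $D\le e^{C''T}(n/\varepsilon)^{108/k}$. Take $k$ even with $k\ge\max(2,108/\delta)$. ∎

The grading matters in Step 3. With one threshold for all nodes, the same argument would introduce a factor $|I|^2$ into the bond dimension.

**Corollary 2.** *Fix $\delta>0$ and a constant number of timesteps. Each of the following tasks costs at most $e^{O_\delta(T)}(n/\varepsilon)^\delta$ times the stated factor.*

1. *Computing all $\langle Z_i\rangle$ and $\langle Z_iZ_j\rangle$ to error $\varepsilon$: factor $n^2$.*
2. *Drawing one shot within total variation distance $\varepsilon$: factor $n$.*
3. *Computing the inner product of the feature vectors of two samples to error $\varepsilon$: factor $n$.*

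*Proof.* A state error $\varepsilon'$ changes an expectation $\langle O\rangle$ by at most $2\varepsilon'\|O\|$. It changes the outcome distribution by at most $\varepsilon'$ in total variation.

Contract the network with its conjugate and store the result at each node. Inserting an operator at one leaf changes only the stored values on its path to the root, at cost $O(dD^4)$. This proves item 1. Sampling the atoms in sequence and inserting the observed projectors proves item 2.

For item 3, the contribution of one timestep is

$$
\big\langle\psi\otimes\psi'\big|\,Q+\tfrac12(Q^2-n)\,\big|\psi\otimes\psi'\big\rangle,\qquad Q=\sum_iZ_i\otimes Z_i .
$$

This operator has constant bond dimension and norm at most $n^2$. State accuracy of order $\varepsilon/n^2$ suffices, and the contraction costs $O(nD^8)$. In each case, apply Theorem 1 with a fixed fraction of $\delta$. ∎

### 4.2 Classification results

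Let $u_a\in[-1,1]^P$ be the noiseless feature vector of training sample $a$, including a constant coordinate, so that $P=O(n^2)$. Let $y_a=\pm1$ be its label, and let the weights $\pi_a\ge0$ sum to one. The readout $v$ minimizes

$$
R(v)=\sum_a\pi_a\,\ell(y_a\,v\cdot u_a)+\frac\lambda2\|v\|^2,\qquad0<\lambda\le1,
$$

where $\ell$ is convex and 1-Lipschitz. This covers the class-weighted logistic and hinge losses used in [1], here with a penalized intercept and no resampling. The predicted label is the sign of $v\cdot u$.

**Corollary 3.** *Let $0<\gamma\le1$ and $\delta>0$. Features can be computed in $e^{O_\delta(T)}n^2(n/(\lambda\gamma))^\delta$ operations per sample so that the readout trained on them agrees with the noiseless pipeline on every test sample with $|v\cdot u|\ge\gamma$. If all test samples satisfy this condition, the two F1-scores are equal.*

*Proof.* Compute all features to error $\varepsilon$, and mark the resulting quantities with a tilde. They still lie in $[-1,1]$.

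The optimality conditions give $\|v\|,\|\tilde v\|\le\sqrt P/\lambda$. On this ball, $|R-\tilde R|\le\varepsilon P/\lambda$. Strong convexity of both objectives gives

$$
\lambda\|v-\tilde v\|^2\le R(\tilde v)-R(v)+\tilde R(v)-\tilde R(\tilde v)\le2\varepsilon P/\lambda .
$$

For a test sample, it follows that

$$
|\tilde v\cdot\tilde u-v\cdot u|\le\frac P\lambda\big(\sqrt{2\varepsilon}+\varepsilon\big)<\frac{3P\sqrt\varepsilon}{\lambda}.
$$

Take $\varepsilon=(\lambda\gamma/(3P))^2$ and apply Corollary 2 with $\delta/5$. ∎

### 4.3 Comparison with hardware and limits of the method

Any method needs $\Omega(n^2)$ operations to output the feature vector. At fixed $T$, Corollary 2 exceeds this by a factor smaller than every power of $n/\varepsilon$. No quantum device can therefore obtain a polynomial speedup in $n$ and $1/\varepsilon$ for this task.

Sampling can also be slower than emulation. Even on a perfect device, the mean of $N_s$ shots estimates a feature of value $\mu$ with variance $(1-\mu^2)/N_s$. Root-mean-square error $\varepsilon$ then requires $(1-\mu^2)/\varepsilon^2$ shots, whereas the emulator depends on the accuracy only through $\varepsilon^{-\delta}$.

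Finally, the exact form of the interaction cannot be replaced by a bound on its decay.

**Proposition 4.** *For every even $n$ there is a chain with $|V_{ij}|\le|i-j|^{-\alpha}$ and a product initial state such that, at time 1, every approximation with error $\varepsilon=n^{-\alpha}/5$ has Schmidt rank greater than $n/2$ across the middle cut.*

This rank is $\Omega((n/\varepsilon)^{1/(\alpha+1)})$. The proof is in Appendix A.5.

## 5 Conclusions

The noiseless pipeline, which gave the DNN-level scores in [1], can be run classically at any register length with almost optimal cost per sample. Neither hardware noise nor shot noise is then incurred. The underlying result reduces the simulation of short evolutions of power-law Ising chains from polynomial to almost linear time.

We do not claim an F1-score above the noiseless one. The constants grow rapidly as $\delta$ decreases, so the bounds promise no saving over statevector emulation at 12 atoms. The cost is exponential in $T$, and the strip has fixed width. A computational advantage for this architecture would therefore have to come from longer pulses or from registers that grow in both directions. An implementation with practical constants is a natural next step.

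## A Appendix

### A.1 Interaction across a cut

**Lemma 3.** *For every cut $c$, the matrix $(V_{ij})_{i\le c<j}$ can be written as $\sum_\mu f_\mu g_\mu^{\mathsf T}$, with weights $\omega_\mu=\|f_\mu\|_1\|g_\mu\|_1$ satisfying*

$$
\sum_\mu\omega_\mu^p\le\Gamma_p\qquad(0<p\le1),
$$

*where $\Gamma_p$ depends only on $p,\alpha,w$. For $0<\xi\le1/2$, an explicit set of $O(\log^3(1/\xi))$ terms leaves total weight at most $\xi$. The same statements hold for every submatrix.*

*Proof.* Let $x=\operatorname{Re}z_c$. By the spacing condition, a segment of the strip of length $L\ge1$ contains $O(L)$ atoms. Each of the $O(1)$ left atoms with $x-\operatorname{Re}z_i<w$ contributes its own row as one term, of weight at most 1.

Divide the other left atoms into shells $L\le x-\operatorname{Re}z_i<2L$, where $L=2^sw$ and $s\ge0$. For one shell, put $\zeta=x-3L/2+\mathrm iw/2$. If $i$ is in the shell and $j>c$, then $|z_i-\zeta|\le L/\sqrt2$ and $|z_j-\zeta|\ge3L/2$. Hence $\rho=(z_i-\zeta)/(z_j-\zeta)$ has modulus less than $1/2$.

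Write $(1-\rho)^{-\alpha/2}=\sum_{a\ge0}e_a\rho^a$. The coefficients $e_a$ are positive and grow polynomially. Then

$$
|z_j-z_i|^{-\alpha}=|z_j-\zeta|^{-\alpha}\sum_{a,b\ge0}e_ae_b\,\rho^a\bar\rho^{\,b}.
$$

For fixed $(s,a,b)$, the summand is a function of $i$ times a function of $j$. Its weight is the sum of the moduli of its entries. The shell contains $O(L)$ atoms, and $\sum_{j>c}|z_j-\zeta|^{-\alpha}=O(L^{1-\alpha})$. Therefore

$$
\omega_{s,a,b}\le C\,e_ae_b\,2^{-a-b}\,2^{-(\alpha-2)s}.
$$

These bounds decay exponentially in all three indices, so every positive power of them is summable. Keeping the single rows and the terms with $s,a,b\le C'\log(1/\xi)$ gives the truncation. Restricting to a submatrix cannot increase any weight. ∎

### A.2 Complex-time evolution

**Lemma 4.** *Let $L(s)$, $0\le s\le1$, be a piecewise continuous sum of one- and two-site operators, not necessarily Hermitian. Suppose the norms of the terms touching any given site sum to at most $1/4$. Let $Y$ be the time-ordered exponential of $L$. Every operator $O$ on at most two sites satisfies $\|Y^{\pm1}OY^{\mp1}\|\le4\|O\|$.*

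*Proof.* Expand either conjugation in time-ordered integrals of nested commutators. After $m-1$ commutators, each nonzero term is supported on at most $m+1$ sites. The next commutator therefore multiplies the sum of the norms by at most $(m+1)/2$.

The $m$-fold commutator thus has norm at most $2^{-m}(m+1)!\,\|O\|$, and its integration domain has volume $1/m!$. Finally, $\sum_{m\ge0}(m+1)2^{-m}=4$. ∎

### A.3 Schmidt spectrum: proof of Lemma 2

The interval $I$ has at most two boundary cuts. By Lemma 3, its coupling to $I^c$ is $\sum_\mu A_\mu\otimes B_\mu$, where

$$
A_\mu=\sum_{i\in I}f_{\mu,i}\hat n_i,\qquad\|f_\mu\|_1=1,\qquad\|B_\mu\|\le\omega_\mu,\qquad\sum_\mu\omega_\mu^p\le2\Gamma_p .
$$

Choose $0<h\le1/24$ so small that

$$
(4h)^p\,\frac{2\Gamma_p}{1-2^{-p}}\le\frac12. \tag{6}
$$

Divide the elapsed time into at most $T(1+1/h)$ windows. Each has length at most $h$ and lies in one piece of the pulse. Assign any contraction at a window boundary to one adjacent window.

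Consider a window $[t,t+h']$. Let $H_I$ collect the terms supported in $I$, and extend it affinely to complex times. Let $U_I(z)$ be the entire solution of $iU_I'(z)=H_I(t+z)U_I(z)$ with $U_I(0)=1$. It is the time-ordered exponential of $-izH_I(t+sz)$, $0\le s\le1$.

For $|z|\le1/12$, the terms of this generator touching any site have total norm at most $3|z|\le1/4$. Lemma 4 bounds $A_\mu(z)=U_I(z)^{-1}A_\mu U_I(z)$ by 4 on this disc. Cauchy's estimate gives

$$
A_\mu(z)=\sum_{m\ge0}z^mA_{\mu,m},\qquad\|A_{\mu,m}\|\le4\cdot12^m .
$$

Let $E$ be the evolution over the window, including its contractions. These commute with $U_I$. The Dyson expansion in the coupling is therefore

$$
E=U_I(h')\sum_{q\ge0}(-i)^q\sum_{\mu_1,\dots,\mu_q}\int_{0\le s_1\le\dots\le s_q\le h'}A_{\mu_q}(s_q)\cdots A_{\mu_1}(s_1)\otimes G_qB_{\mu_q}G_{q-1}\cdots B_{\mu_1}G_0\;ds .
$$

Here $G_l$ is the evolution of $I^c$ alone between consecutive integration times, including the contractions in that interval. In particular, $\|G_l\|\le1$.

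Insert the Taylor series for each $A_\mu$, and move the scalars $s_l^{m_l}$ to the factor on $I^c$. The factor on $I$ no longer depends on the integration variables. Thus $E$ is an absolutely convergent sum of product operators, indexed by words $((\mu_1,m_1),\dots,(\mu_q,m_q))$. The operator for such a word has norm at most

$$
\prod_{l=1}^q4h\,\omega_{\mu_l}(12h)^{m_l}\le\prod_{l=1}^q4h\,\omega_{\mu_l}2^{-m_l}.
$$

By (6), the $p$-th powers of these norms sum to at most $\sum_{q\ge0}2^{-q}=2$.

Multiply these expansions over all windows and apply them to the initial state. This writes $\chi$ as an absolutely convergent sum of product vectors across $I|I^c$. The $p$-th powers of their norms sum to at most $2^{T(1+1/h)}$.

For $0<p\le1$, Rotfel'd's inequality [18] states that matrices satisfy

$$
\sum_s\sigma_s(X+Y)^p\le\sum_s\sigma_s(X)^p+\sum_s\sigma_s(Y)^p .
$$

It extends to convergent series by continuity in finite dimension. A product vector has its norm as its only nonzero Schmidt coefficient. The lemma follows with $C_p=(1+1/h)\ln2$. ∎

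### A.4 Time step: proof of Lemma 1

**Product formula.** We use Suzuki's order-$k$ formula for a smooth time-dependent generator [19]. It has the form $S(z)=E_\nu(z)\cdots E_1(z)$, where $\nu$ depends only on $k$. Each factor is either

$$
e^{-ia_lzV}\qquad\text{or}\qquad e^{-ia_lzF(t+\beta_lz)},
$$

with fixed real coefficients $|a_l|\le1$ and $0\le\beta_l\le1$. For each fixed system, $S(z)-U(t+z,t)=O(z^{k+1})$ as $z\to0$. We now make this estimate uniform in $n$.

Extend $F$ affinely, so that both operators are entire in $z$. Put

$$
G(z)=iS'(z)S(z)^{-1}=\sum_lY_l\,(iE_l'E_l^{-1})\,Y_l^{-1},\qquad Y_l=E_\nu\cdots E_{l+1}.
$$

For $|z|\le1$, each $iE_l'E_l^{-1}$ is a sum of one- or two-site terms of total norm $O(n)$. Each $Y_l$ is a time-ordered exponential whose generator has total norm at most $2\nu|z|$ at any site. By Lemma 4,

$$
\|G(z)-H(t+z)\|=O_k(n)\qquad\text{for }|z|\le1/(8\nu).
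$$

This analytic function has a zero of order at least $k$ at the origin. Schwarz's lemma improves the bound to $O_k(n|z|^k)$. At real times both evolutions are unitary, so Duhamel's formula gives

$$
\|S(\tau)-U(t+\tau,t)\|=O_k(n\tau^{k+1})\le\eta/4
$$

when $c_k$ is small enough.

**Interaction factors.** The factors containing $F$ are products of single-site operators and need no approximation. For the others, write $V=\sum_IV_I$, where $V_I$ couples the two children of the internal node $I$. These operators commute, and $\|V_I\|\le\Gamma_1$.

Put $b=(n/\eta)^{1/(2k)}$, so that $\tau\le c_kb^{-2}$. Divide the internal nodes into bands of $m=\lceil\log_2b\rceil$ consecutive depths. Since $2km\ge d$, there are at most $2k$ bands. Each band splits into connected groups. The groups of one band act on disjoint sets of atoms, and each has fewer than $2^m\le2b$ nodes.

The operator $e^{-ia_l\tau V}$ is the product over all groups of $e^X$, where

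$$
X=-ia_l\tau\sum_{I\in\text{group}}V_I,\qquad\|X\|\le2\Gamma_1c_k/b .
$$

Obtain $\tilde X$ by truncating every $V_I$ as in Lemma 3, with $\xi=c_k\eta/n$. For small $c_k$, we have $\|X-\tilde X\|\le2b\tau\xi\le\xi$ and $\|X\|,\|\tilde X\|\le1$. Let $\mathcal P$ be the Taylor polynomial of the exponential of degree $2k-1$. Since $X$ is anti-Hermitian,

$$
\|\mathcal P(\tilde X)-e^X\|\le e\|X-\tilde X\|+\|X\|^{2k}\le C c_k\,\eta/n ,
$$

where $C$ does not depend on $c_k$.

There are at most $\nu n$ group factors in $S(\tau)$, and all are unitary. Replacing each by $\mathcal P(\tilde X)$ gives an operator $W'$ with

$$
\|W'-S(\tau)\|\le(1+Cc_k\eta/n)^{\nu n}-1\le\eta/4
$$

for small $c_k$. Then $W=W'/(1+\eta/2)$ satisfies both norm bounds of the lemma.

**Bond dimension.** A sum of single-site operators has bond dimension 2, with the bond recording whether the term lies below the edge. A truncated $V_I$ is a sum of $O_k(\Lambda^3)$ products of two such sums, so it has bond dimension $O_k(\Lambda^3)$.

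Nodes of one depth have disjoint supports. Summing over them requires one additional bond state for the identity inside each node, and two states on the edges above. A group has at most $m\le\Lambda$ depths. Hence $\tilde X$ has bond dimension $O_k(\Lambda^4)$, and $\mathcal P(\tilde X)$ has bond dimension $O_k(\Lambda^{8k})$.

The groups of one band occupy disjoint subtrees, so their product obeys the same bound. Finally, $W$ is a product of at most $2k\nu$ such bands and of single-site operators. Its bond dimension is therefore at most $\Lambda^{C_k}$. The same constructions produce each of its $O(n)$ tensors in $\Lambda^{O_k(1)}$ operations. ∎

### A.5 Decay bounds alone: proof of Proposition 4

Let $n=2m$ and $F=0$. For $j=1,\dots,m$, couple sites $m+1-j$ and $m+j$ with strength $v_j=(2j-1)^{-\alpha}$. Set all other couplings to zero, and start from $|+\rangle^{\otimes n}$.

At time 1, pair $j$ has the coefficient matrix

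$$
\frac12\begin{pmatrix}1&1\\1&e^{-iv_j}\end{pmatrix},
$$

whose singular values are $\cos(v_j/4)$ and $\sin(v_j/4)$. The Schmidt coefficients across the middle cut are the products of one such value from each pair.

The product of all the cosines is at least $1-\sum_jv_j^2/32>0.9$. Each of the $m$ products containing exactly one sine is at least $0.9\tan(v_j/4)>n^{-\alpha}/5$. Thus at least $m+1$ Schmidt coefficients exceed $\varepsilon$. By the Eckart–Young theorem, every vector of Schmidt rank at most $m$ has error greater than $\varepsilon$. ∎
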